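\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\oX}{\overline{X}}
\newcommand{\bX}{\partial X}
\newcommand{\ptX}{{}^{\Phi}TX}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\nv}{\nabla^{\mathrm{vert}}}

\begin{document}

\title[Fibered cusp and $d$-indices]{An elementary proof that the fibered cusp
and $d$-indices coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moroianu proved that the Dirac operators of an exact fibered cusp metric $g$
and of $x^{2p}g$ have isomorphic $L^2$-kernels, provided the Dirac operators on
the boundary fibers are invertible. His proof rests on the parametrix
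construction in the Mazzeo--Melrose pseudodifferential calculus. We prove the
theorem in full without that calculus. The Lichnerowicz formula, used once on
the manifold and once on the fibers, gives $\|u\|\le C(\|Du\|+\|xu\|)$. The
theorem follows by applying this inequality to a cut-off harmonic spinor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $\oX$ be a compact $n$-manifold with interior $X$ and boundary defining
function $x$. Let $\varphi\colon\bX\to Y$ be a fiber bundle of closed
manifolds. Let $\cV$ be the Lie algebra of smooth vector fields $V$ on $\oX$
which are tangent to the fibers of $\varphi$ along $\bX$ and satisfy
$Vx\in x^2C^\infty(\oX)$. It is the space of sections of a vector bundle $\ptX$
over $\oX$, equal to $TX$ over $X$.

Fix a collar $\{x<\epsilon_0\}=[0,\epsilon_0)\times\bX$ and a connection in the
bundle $\varphi$. An \emph{exact $\Phi$-metric}, or exact fibered cusp metric,
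is a Euclidean metric $g$ on $\ptX$, smooth up to the boundary, such that on
the collar
\[
g-g_0\in x\,C^\infty\bigl(S^2(\ptX)^*\bigr),\qquad
g_0=\frac{dx^2}{x^4}+\frac{\varphi^*g^Y}{x^2}+h .
\]
Here $g^Y$ is a metric on $Y$ and $h$ is a family of metrics on the fibers,
both independent of $x$.

Suppose that $X$ is spin, and give the fibers of $\varphi$ the induced spin
structure. Let $E\to\oX$ be a Hermitian bundle with a Hermitian connection,
smooth up to the boundary. Let $S$ be the spinor bundle tensored with $E$. For
$p\in\R$, let $D^p$ be the twisted Dirac operator of the metric $x^{2p}g$ on
$X$, and put $D=D^0$. The case $p=1$ is that of the \emph{$d$-metric}. The
\emph{$L^2$-kernel} of $D^p$ is the space of all solutions of $D^p\phi=0$ which
are square integrable for $x^{2p}g$.

\begin{theorem}[Moroianu \cite{Mor}, stated there for $p\ge0$]\label{main}
Let $g$ be an exact $\Phi$-metric such that the twisted Dirac operator of every
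fiber of $\varphi$ is invertible. Then for every $p\in\R$, multiplication by
$x^{p(n-1)/2}$ is an isomorphism from the $L^2$-kernel of $D^p$ onto the
$L^2$-kernel of $D$. These kernels are finite-dimensional, and for $n$ even the
$L^2$-indices of the chiral operators coincide.
\end{theorem}

\subsection*{Previous work}
The theorem answered a question of Piazza. It links Vaillant's index formula
for $d$-metrics \cite{Vai} with that of Leichtnam, Mazzeo and Piazza for
$\Phi$-metrics \cite{LMP}.

The only proof I know of in this generality is Moroianu's. He uses conformal
covariance to reduce the theorem to the decay of harmonic spinors. He shows
that the normal operator of $D$ is invertible, as in \cite{Vai}. He then quotes
the theorem of Mazzeo and Melrose \cite{MM} that a fully elliptic
$\Phi$-operator has a parametrix whose remainder is smoothing and vanishes to
infinite order at the boundary. The analytic difficulty lies in that theorem.
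It requires Schwartz kernels on a blown-up double space, their composition and
mapping properties, and the inversion of the normal operator in a suspended
calculus; see \cite{GSV} for a recent account.

Later results for related metrics use comparable machinery, such as
pseudodifferential operators on groupoids \cite{Yam} or heat kernels on
blown-up spaces \cite{Liu}. Direct arguments are known for related questions in
special geometries. B\"ar \cite{Bar} separates variables on hyperbolic cusps.
Cherkis, Larra\'{\i}n-Hubach and Stern \cite{CLS} prove decay of harmonic
spinors on multi-Taub-NUT spaces by Agmon's method.

\subsection*{What is new}
The contribution of this note is the proof. We replace the whole calculus by
one inequality, and we prove that inequality directly. From now on the
hypothesis of Theorem~\ref{main} is in force, and $\|\cdot\|$ is the $L^2$ norm
on $X$ for the metric $g$.

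\begin{prop}\label{key}
There is a constant $C$ such that
\begin{equation}\label{ineq}
\|u\|\le C\bigl(\|Du\|+\|xu\|\bigr)\qquad\text{for all }u\in C_c^\infty(X,S).
\end{equation}
\end{prop}

To prove it we discard the non-vertical derivatives in the Lichnerowicz
formula. What remains at $x=0$ is the Lichnerowicz formula of the fiber. No
parametrix, normal operator, Fourier transform or self-adjointness theorem on
$X$ is needed.

The ingredients have precedents. The conformal reduction, and the use of the
fact that $x\cV$ is an ideal of $\cV$, are taken from \cite{Mor}. Obtaining
positivity at infinity from the Lichnerowicz formula goes back to Gromov and
Lawson \cite{GL}. Their curvature term is pointwise positive near infinity,
while ours need not be. Separating vertical from horizontal derivatives is
familiar from adiabatic limits and collapse \cite{BC,Lott}. Deducing decay from
positivity by inserting a weight is Agmon's idea \cite{Agm}.

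\subsection*{Standard facts}
Apart from the local formulas for connections and curvature, we use only the
following facts. They hold for the twisted Dirac operator of any Riemannian
spin $n$-manifold.

\begin{itemize}
\item[(A)] \emph{Conformal covariance} \cite{Hit}. For a smooth $f>0$, the
twisted spinor bundles of $g$ and $f^2g$ are identified, isometrically and
preserving chirality, so that $D_{f^2g}=f^{-(n+1)/2}D_g\,f^{(n-1)/2}$.

\item[(B)] \emph{The Lichnerowicz formula} \cite[\S II.8]{LM}. For smooth
compactly supported $u$,
\[
\int|Du|^2=\int\bigl(|\nabla u|^2+\langle\cR u,u\rangle\bigr),\qquad
\cR=\tfrac14\scal+\tfrac12\sum_{i,j}e_i\cdot e_j\cdot\Omega(e_i,e_j).
\]
Here $(e_i)$ is an orthonormal frame, the dot is Clifford multiplication, and
$\Omega$ is the curvature of $E$.

\item[(C)] \emph{Ellipticity} \cite[Chapter III]{LM}. Solutions of $D\psi=0$
are smooth, and an $L^2$-bounded sequence of solutions has a subsequence
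converging in $L^2_{\mathrm{loc}}$. On a closed manifold, an invertible Dirac
operator satisfies $\|v\|_{H^1}\le C\|Dv\|_{L^2}$.
\end{itemize}

\section{The inequality implies the theorem}

For $s\in\R$ put
\[
K_s=\{\psi\in C^\infty(X,S):\ D\psi=0,\ \|x^s\psi\|<\infty\}.
\]
If $\psi=x^{p(n-1)/2}\phi$, then $|\phi|^2\,dv_{x^{2p}g}=x^p|\psi|^2\,dv_g$. So
by (A), the map $\phi\mapsto\psi$ is an isomorphism from the $L^2$-kernel of
$D^p$ onto $K_{p/2}$. We must show that $K_s$ does not depend on $s$. Since $x$
is bounded, $K_s$ increases with $s$, so it suffices to prove
$K_{s+1}\subset K_s$.

Fix a smooth $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. For $t>0$ let $w_t=\chi(x/t)\,x^s\in C_c^\infty(X)$. By the
definition of $\cV$, the form $dx/x^2$ is a smooth section of $(\ptX)^*$, so
$|dx|_g=O(x^2)$. Hence
\[
|dw_t|_g=\bigl|s\chi(x/t)+(x/t)\chi'(x/t)\bigr|\,x^{s-1}|dx|_g\le C_s\,x^{s+1},
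\]
with $C_s$ independent of $t$. If $\psi\in K_{s+1}$, then
$D(w_t\psi)=dw_t\cdot\psi$. Apply \eqref{ineq} to $u=w_t\psi$ and let $t\to0$.
By Fatou's lemma,
\begin{equation}\label{gain}
\|x^s\psi\|\le C(C_s+1)\,\|x^{s+1}\psi\|<\infty .
\end{equation}
Thus $\psi\in K_s$, which proves the isomorphism.

By (C), a bounded sequence in $K_0$ has a subsequence $(\psi_j)$ converging in
$L^2_{\mathrm{loc}}$. Since $x\to0$ at infinity, $(x\psi_j)$ is Cauchy in
$L^2$. By \eqref{gain} with $s=0$, so is $(\psi_j)$. Hence $\dim K_0<\infty$.
The isomorphism preserves chirality, so the indices agree. \qed

\begin{remark}
For $p>1$ the metric $x^{2p}g$ is incomplete, but the kernel does not depend on
a choice of domain. Let $\phi$ be in the $L^2$-kernel of $D^p$, and let $\psi$
be as above. Then $\chi(x/t)\phi\to\phi$ in $L^2(x^{2p}g)$ as $t\to0$. Since
$|d(\chi(x/t))|_g=O(t)$ uniformly and $\psi\in K_{-p/2}$, we also have
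\[
\bigl\|D^p(\chi(x/t)\phi)\bigr\|_{L^2(x^{2p}g)}
=\bigl\|x^{-p/2}\,d(\chi(x/t))\cdot\psi\bigr\|\longrightarrow0 .
\]
So the minimal and maximal extensions of $D^p$ have the same kernel.
\end{remark}

\section{Proof of the inequality}

The collar is a fiber bundle over $B=[0,\epsilon_0)\times Y$, with projection
$\pi=\mathrm{id}\times\varphi$ and closed fibers $F_b=\pi^{-1}(b)$. Call a
vector \emph{vertical} if it is tangent to these fibers. Let $\nv u$ be the
restriction of $\nabla u$ to vertical vectors, with its norm taken using $g$.
Then $|\nv u|\le|\nabla u|$, and along $F_b$ the section $\nv u$ depends only
on $u|_{F_b}$. We first identify $\nv$ and $\cR$ at the boundary.

\begin{lemma}\label{geom}
The Hermitian bundle $S$, the operator $\nv$ and the endomorphism $\cR$ extend
smoothly to $x=0$. Over a boundary fiber $F$, the triple $(S,\nv,\cR)$ is an
orthogonal sum of copies of the corresponding triple of $(F,h)$: its twisted
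spinor bundle, its connection, and its curvature term in \textup{(B)}.
\end{lemma}

\begin{proof}
Work near a point of $F$, and let $m=\dim F$. Choose a $g_0$-orthonormal frame
$e_1,\dots,e_n$ of $\ptX$ as follows. The fields $e_1,\dots,e_m$ are vertical.
For $j>m$ we take $e_j=xW_j$, where $W_{m+1},\dots,W_{n-1}$ are the horizontal
lifts of an orthonormal frame of $Y$, and $W_n=x\partial_x$. Then
\begin{equation}\label{br}
[e_i,e_j]\in x\cV\qquad\text{unless } i,j\le m .
\end{equation}
Indeed, for $i\le m<j$ the bracket is $x[e_i,W_j]$, and $[e_i,W_j]$ is vertical
because $W_j$ projects to a vector field on $B$. For $i,j>m$ the bracket is
$x^2W$ with $W$ tangent to $\bX$, and $xW\in\cV$.

Now orthonormalize this frame for $g$ by the Gram--Schmidt process, keeping the
names $e_i$. The first $m$ fields remain vertical. Since $g$ is exact, each
$e_i$ changes by an element of $x\cV$. Moreover $[\cV,x\cV]\subset x\cV$,
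because $[V,xV']=(Vx)V'+x[V,V']$. So \eqref{br} still holds.

Consider the structure functions and, by Koszul's formula, the connection
coefficients
\[
c_{ijk}=g([e_i,e_j],e_k),\qquad
\Gamma_{ijk}=g(\nabla_{e_i}e_j,e_k)=\tfrac12(c_{ijk}-c_{jki}+c_{kij}).
\]
They are smooth up to $x=0$. By \eqref{br}, and since brackets of vertical
fields are vertical, at $x=0$ they vanish if some index exceeds $m$. Otherwise
they equal the corresponding coefficients of the fiber metric $h$. In the
spinor frame determined by $(e_i)$ we have the usual formulas
\begin{align*}
\nabla_{e_i}&=\nabla^E_{e_i}+\tfrac14\sum_{j,k}\Gamma_{ijk}\,e_j\cdot e_k\cdot{},\\
\scal&=2\sum_{i,j}e_i(\Gamma_{jji})
+\sum_{i,j,k}\bigl(\Gamma_{jjk}\Gamma_{iki}-\Gamma_{ijk}\Gamma_{jki}
-c_{ijk}\Gamma_{kji}\bigr).
\end{align*}
As ordinary vector fields on $\oX$, all the $e_i$ are tangent to $F$, and those
with $i>m$ vanish on $F$. Hence every term of these two formulas, and of
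$\sum e_i\cdot e_j\cdot\Omega(e_i,e_j)$, is smooth up to $x=0$, and it vanishes
on $F$ if it contains an index greater than $m$. The remaining terms are the
same formulas written for $(F,h)$.

It remains to identify the bundle. The spin structure of $X$ extends to $\ptX$,
because $X\hookrightarrow\oX$ is a homotopy equivalence. This extends $S$. The
sections $e_{m+1},\dots,e_n$ of $\ptX$ are defined along all of $F$, and
completing frames of $TF$ by them gives the induced spin structure of $F$. The
spinor module in dimension $n$, restricted to the Clifford algebra of $\R^m$,
is an orthogonal sum of irreducible modules. Each of them is the spinor module
in dimension $m$, up to the sign of Clifford multiplication. This splits $S|_F$
as claimed. The signs do not affect $\nv$ or $\cR$, in which Clifford factors
occur in pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
On the collar, $dv_g=\rho\,dv_h\,db$, where $db=x^{-2-\dim Y}dx\,dv_{g^Y}$ and
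the function $\rho=dv_g/dv_{g_0}$ is smooth up to $x=0$ and equals $1$ there.
For $b\in B$ and a smooth section $v$ of $S$ over $F_b$, put
\[
Q_b(v)=\int_{F_b}\bigl(|\nv v|^2+\langle\cR v,v\rangle\bigr)\rho\,dv_h,
\qquad
N_b(v)=\int_{F_b}|v|^2\rho\,dv_h .
\]

Fix $b_0\in\{0\}\times Y$ and let $F=F_{b_0}$. By Lemma~\ref{geom} and the
Lichnerowicz formula \emph{on $F$}, we have $Q_{b_0}(v)=\|D_Fv\|^2_{L^2(F)}$,
where $D_F$ is a direct sum of copies of the twisted Dirac operator of $F$.
This operator is invertible by hypothesis. So by (C) there is $a>0$ with
\[
Q_{b_0}(v)\ge2a\|v\|_{H^1(F)}^2 .
\]
Over a small neighborhood $U$ of $b_0$ in $B$, identify $\pi^{-1}(U)$ with
$U\times F$, and $S$ with the pullback of $S|_F$. Then $Q_b(v)$ and $N_b(v)$
are integrals over the compact manifold $F$ of quadratic expressions in $v$ and
its first derivatives. By Lemma~\ref{geom} their coefficients are continuous on
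$U\times F$. Hence, for $b$ close to $b_0$ and all $v$,
\[
|Q_b(v)-Q_{b_0}(v)|\le a\|v\|^2_{H^1(F)},\qquad N_b(v)\le2\|v\|^2_{H^1(F)},
\]
and therefore $Q_b\ge\frac a2N_b$. Since $Y$ is compact, there are $c>0$ and
$\epsilon\in(0,\epsilon_0)$ such that
\begin{equation}\label{fiber}
Q_b\ge c\,N_b\qquad\text{for all }b\in[0,\epsilon)\times Y .
\end{equation}

Now let $u\in C_c^\infty(X,S)$, and let $M$ bound $|\cR|$ on the compact set
$\{x\ge\epsilon\}$. Apply the Lichnerowicz formula \emph{on $X$}. Use
$|\nabla u|\ge|\nv u|$ where $x<\epsilon$, and $|\nabla u|\ge0$ elsewhere. By
Fubini's theorem and \eqref{fiber},
\begin{align*}
\|Du\|^2
&\ge\int_{(0,\epsilon)\times Y}Q_b(u|_{F_b})\,db-M\int_{x\ge\epsilon}|u|^2\,dv_g\\
&\ge c\int_{x<\epsilon}|u|^2\,dv_g-M\int_{x\ge\epsilon}|u|^2\,dv_g
\ \ge\ c\,\|u\|^2-\frac{c+M}{\epsilon^2}\,\|xu\|^2 .
\end{align*}
This gives \eqref{ineq} and completes the proof of Theorem~\ref{main}.
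\end{proof}

\end{document}
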